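\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ol}{\overline}

\title[0-concordance remembers the fiber]{The 0-concordance class of a fibered 2-knot remembers its fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Knotted 2-spheres in $S^4$, taken up to $0$-concordance, form a commutative monoid $\mathcal{M}_0$. Dai and Miller showed that the class of a 2-knot in $\mathcal{M}_0$ determines any rational homology sphere Seifert solid up to spin rational homology cobordism. We show that for fibered 2-knots it determines the irreducible summands of the fiber up to orientation-preserving diffeomorphism, except possibly for those whose first homology is finite and nearly cyclic. As a consequence, $0$-concordance coincides with isotopy on connected sums of most twist spins of hyperbolic knots. Our argument uses towers of cyclic covers to control a quotient of the group of a ribbon concordance.
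\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A concordance between 2-knots in $S^4$ is a \emph{$0$-concordance} if each of its regular level sets is a union of spheres. Melvin~\cite{melvin} defined this relation and proved that it preserves the diffeomorphism type of the Gluck twist. Connected sum makes the set of $0$-concordance classes into a commutative monoid $\mathcal{M}_0$. This paper concerns how much of a 2-knot survives in $\mathcal{M}_0$.

Sunukjian~\cite{sunukjian} proved that $\mathcal{M}_0$ is infinite, using Heegaard Floer correction terms of Seifert solids. Dai and Miller~\cite{daimiller} showed that if two $0$-concordant 2-knots bound punctured rational homology spheres, then these are spin rational homology cobordant. They deduced that $\mathcal{M}_0$ contains $(\Z^{\geq 0})^\infty$, and asked whether it has torsion. Joseph~\cite{joseph} showed that the class of the Alexander ideal is an invariant, and hence that $\mathcal{M}_0$ is not a group.

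These results suggest an analogy with classical concordance, which forgets most of the topology of a knot. We show that on fibered 2-knots, $0$-concordance is much closer to isotopy: under a mild homological hypothesis, it preserves the fiber itself.

Let $p$ be a prime. We call a closed, oriented, irreducible 3-manifold $Y$ \emph{$p$-rich} if no finite cover of $Y$ is an $\F_p$-homology sphere. By Lemma~\ref{lem:rich}, this holds whenever $b_1(Y)>0$, and also whenever the $p$-primary part of $H_1(Y)$ is neither cyclic nor $(\Z/2)^2$.

\begin{theorem}\label{mainthm}
Let $K_0$ and $K_1$ be $0$-concordant fibered 2-knots with closed fibers $Y_0$ and $Y_1$, and let $p$ be a prime. Then there is a bijection between the $p$-rich summands in the prime decompositions of $Y_0$ and $Y_1$ with the following properties.
\begin{enumerate}
\item Corresponding summands are related by an orientation-preserving diffeomorphism.
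\item If the monodromy of $K_0$ preserves a summand, then the monodromy of $K_1$ preserves the corresponding summand. In this case the diffeomorphism can be chosen to intertwine the induced outer automorphisms of the fundamental groups.
\end{enumerate}
\end{theorem}

In particular, if both fibers are irreducible and one of them is $p$-rich, then they are diffeomorphic and the monodromies are conjugate up to homotopy. For twist-spun knots this is often a complete classification. Write $\tau^n k$ for the $n$-twist spin of a classical knot $k$, and $\Sigma_n(k)$ for the $n$-fold cyclic branched cover of $k$.

\begin{corollary}\label{cor:twist}
Let $\mathcal{F}$ be the set of pairs $(k,n)\neq(4_1,3)$ such that $k$ is an oriented hyperbolic knot type in $S^3$, $n\geq 3$, and $\Sigma_n(k)$ is $p$-rich for some prime $p$. Then the classes $[\tau^nk]$, for $(k,n)\in\mathcal{F}$, freely generate a commutative submonoid of $\mathcal{M}_0$. Thus two connected sums of these 2-knots are $0$-concordant if and only if they are isotopic.

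When $n$ is odd, the condition on $\Sigma_n(k)$ holds unless $H_1(\Sigma_n(k))$ has order $1$ or $4$.
\end{corollary}

\begin{proof}
By Zeeman~\cite{zeeman}, $\tau^nk$ is fibered with closed fiber $\Sigma_n(k)$, and its monodromy is the canonical generator $t$ of the deck group. The closed fiber of a connected sum of fibered 2-knots is the connected sum of their closed fibers. The monodromy preserves each of these pieces and induces the original outer automorphism on it. If $k$ is hyperbolic, $n\geq3$ and $(k,n)\neq(4_1,3)$, then $\Sigma_n(k)$ is hyperbolic and $t$ is an isometry, by the orbifold theorem~\cite{boileauporti}.

Suppose that two connected sums of the given 2-knots are $0$-concordant. Fix a prime $p$, and suppose that Theorem~\ref{mainthm} matches the $p$-rich summands $\Sigma_n(k)$ and $\Sigma_{n'}(k')$. By Mostow rigidity, there is an orientation-preserving isometry $f\colon\Sigma_n(k)\to\Sigma_{n'}(k')$ with $ft=t'f$. Hence $n=n'$, and $f$ descends to an orientation-preserving homeomorphism $(S^3,k)\to(S^3,k')$. Since $n\geq3$, the direction in which $t$ rotates about its fixed circle determines the orientation of $k$. So $k=k'$ as oriented knot types. Letting $p$ vary, we see that each element of $\mathcal{F}$ occurs equally often in the two sums.

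For odd $n$, a theorem of Plans says that $H_1(\Sigma_n(k))\cong B\oplus B$ for some abelian group $B$; see~\cite{gordonplans}. Unless $B$ is trivial or $\Z/2$, Lemma~\ref{lem:rich} shows that $\Sigma_n(k)$ is $p$-rich for some $p$.
\end{proof}

If the Alexander polynomial of $k$ has a root which is not a root of unity, then the finite values of $|H_1(\Sigma_n(k))|$ tend to infinity with $n$~\cite{riley}. For such a hyperbolic knot, $(k,n)$ lies in $\mathcal{F}$ for all but finitely many odd $n$.

\begin{remark}
Here are two examples beyond the reach of the invariants of \cite{daimiller} and \cite{joseph}. The knot $k=8_{17}$ is hyperbolic and is not isotopic to its reverse $rk$~\cite{kawauchi}. The 2-knots $\tau^3k$ and $\tau^3(rk)$ have the same Alexander module $\Z[t^{\pm1}]/(13,\,t^2+t+1)$. They also have the same oriented fiber, which has a unique spin structure. By Corollary~\ref{cor:twist}, their classes are nevertheless distinct and linearly independent.

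Next, the Cappell--Shaneson knots~\cite{cs} have closed fiber $T^3$. They bound no rational homology sphere, and their Alexander ideals are principal. By Theorem~\ref{mainthm}, two such knots in $S^4$ can be $0$-concordant only if their monodromies are conjugate in $SL_3(\Z)$.
\end{remark}

Theorem~\ref{mainthm} comes from a result about arbitrary 2-knots. A group is \emph{locally $p$-indicable} if each of its nontrivial finitely generated subgroups surjects onto $\Z/p$. Every group $G$ has a largest quotient of this kind, which we denote by $\ol G$, leaving $p$ implicit. By a \emph{manifold subgroup} of a group we mean a subgroup isomorphic to the fundamental group of a closed orientable aspherical manifold of dimension at least three.

\begin{theorem}\label{generalthm}
Let $K_0$ and $K_1$ be $0$-concordant 2-knots with groups $G_0$ and $G_1$, and fix a prime $p$. Then $\ol G_0$ and $\ol G_1$ embed in a common group $\Lambda$ in such a way that every manifold subgroup of $\Lambda$ fixes exactly one point of $\Lambda/\ol G_0$ and exactly one point of $\Lambda/\ol G_1$.

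Consequently, conjugation in $\Lambda$ gives a bijection between the conjugacy classes of manifold subgroups of $\ol G_0$ and of $\ol G_1$, and identifies their normalizers.
\end{theorem}

The same argument restricts the possible torsion elements of $\mathcal{M}_0$, whether or not they are fibered.

\begin{corollary}\label{cor:torsion}
Let $K$ be a 2-knot with group $G$. If $[K]$ is invertible in $\mathcal{M}_0$, for example if it is torsion, then for every prime $p$ the group $\ol G$ has cohomological dimension at most two over $\F_p$.
\end{corollary}

Our main tool is Howie's tower method for equations over groups~\cite{howiepairs}, in its mod $p$ form; see \cite{howieschneebeli, krstic}. Gordon~\cite{gordon} used related homological ideas to study ribbon concordance of classical knots. Joseph~\cite{joseph} used results on equations over groups to study peripheral subgroups under $0$-concordance. The new point here is that, in the quotient $\Lambda$, the 2-handles of a ribbon concordance are homologically independent, and this forces every manifold subgroup to come from both ends.

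Two things are not achieved. We do not decide whether $\mathcal{M}_0$ has torsion. Also, integer homology spheres and lens spaces are never $p$-rich, so Theorem~\ref{mainthm} says nothing about the particular families treated in~\cite{daimiller}.

\begin{question}\label{q:all}
Does Theorem~\ref{mainthm} hold for all irreducible summands?
\end{question}

\section{Background and Definitions}\label{sec:background}

All 2-knots and concordances are smooth and oriented. We write $X_K$ for the exterior of a 2-knot $K$ and $\pi K$ for $\pi_1(X_K)$. We assume that the height function $S^4\times I\to I$ is Morse on each concordance.

\begin{definition}
A \emph{ribbon concordance from $K$ to $R$} is a concordance between $K\times\{0\}$ and $R\times\{1\}$ all of whose critical points have index $0$ or $1$.
\end{definition}

\begin{lemma}[Sunukjian \cite{sunukjian}; see also \cite{daimiller, joseph}]\label{lem:factor}
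If $K_0$ and $K_1$ are $0$-concordant, then there is a 2-knot $R$ with a ribbon concordance from $K_0$ to $R$ and a ribbon concordance from $K_1$ to $R$.
\end{lemma}

\begin{lemma}[Gordon \cite{gordon}; see also \cite{joseph}]\label{lem:handles}
Let $V$ be the exterior of a ribbon concordance from $K$ to $R$. Then $V$ is obtained from $X_K\times I$ by attaching 1- and 2-handles, and $H_*(V,X_K)=0$. The inclusion $X_R\subset V$ induces an isomorphism $\pi R\cong\pi_1(V)$.
\end{lemma}

\begin{proof}
A critical point of index $j$ contributes a $(j+1)$-handle to the exterior. Turning this decomposition over, $V$ is built from $X_R\times I$ with 3- and 4-handles. By Alexander duality, $X_K$ and $V$ are homology circles whose first homology is generated by a meridian.
\end{proof}

Suppose that $K$ is fibered. The fibration of $X_K$ extends to a fibration of $M_K=X_K\cup(D^3\times S^1)$ over the circle. Its fiber $Y$ is the \emph{closed fiber} of $K$, and is oriented by the orientations of $S^4$ and $K$. We have $\pi K=\pi_1(Y)\rtimes\Z$, where the projection $\phi\colon\pi K\to\Z$ is the linking number.

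The prime decomposition of $Y$ expresses $\pi_1(Y)$ as a free product. By the Kurosh subgroup theorem, conjugation by a meridian permutes the conjugacy classes of those factors which come from aspherical summands. We say that the monodromy \emph{preserves} such a summand $Z$ if some $\nu\in\pi K$ with $\phi(\nu)=1$ normalizes $\pi_1(Z)$. A nontrivial free factor is its own normalizer. Hence $\nu$ is unique up to $\pi_1(Z)$, and it induces a well-defined outer automorphism of $\pi_1(Z)$.

We next describe the quotient $\ol G$. From now on, the prime $p$ is fixed.

\begin{definition}
A group $P$ is \emph{$p$-perfect} if $H_1(P;\F_p)=0$. For any group $G$, let $N(G)$ be the union of its finitely generated $p$-perfect subgroups, and let $\ol G=G/N(G)$.
\end{definition}

Two finitely generated $p$-perfect subgroups generate another one. So the union is directed, and $N(G)$ is a normal subgroup. Any homomorphism $G\to H$ carries $N(G)$ into $N(H)$. A finitely generated $p$-perfect group has finite abelianization of order prime to $p$, so passing to the direct limit gives
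\begin{equation}\label{eq:perfect}
H_1(N(G);\Z_{(p)})=0.
\end{equation}
In particular, $H_1(N(G);\F_p)$ and $H_1(N(G);\Q)$ vanish.

\begin{lemma}\label{lem:quotient}
The group $\ol G$ is locally $p$-indicable, and every homomorphism from $G$ to a locally $p$-indicable group factors through $\ol G$.
\end{lemma}

\begin{proof}
Suppose that the images of $h_1,\dots,h_r\in G$ generate a $p$-perfect subgroup of $\ol G$. Then $h_i=w_in_i$, where $w_i$ is a product of commutators and $p$th powers in $\langle h_1,\dots,h_r\rangle$ and $n_i\in N(G)$. The elements $n_i$ lie in a single finitely generated $p$-perfect subgroup $P$. Then $\langle h_1,\dots,h_r,P\rangle$ is finitely generated and $p$-perfect, so every $h_i$ lies in $N(G)$. This proves the first claim. The second holds because a locally $p$-indicable group $H$ has $N(H)=1$.
\end{proof}

\begin{lemma}\label{lem:rich}
Let $Y$ be a closed, oriented, irreducible 3-manifold, and let $\pi=\pi_1(Y)$.
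\begin{enumerate}
\item If $Y$ is $p$-rich, then $Y$ is aspherical and $\ol\pi=\pi$.
\item If $Y$ is not $p$-rich, then $\ol\pi$ is a finite $p$-group. Moreover, $H_1(Y)$ is finite, and its $p$-primary part is cyclic or $(\Z/2)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $Y$ is $p$-rich. Then $\pi$ is infinite, so $Y$ is aspherical by the sphere theorem. Subgroups of finite index in $\pi$ surject onto $\Z/p$ by hypothesis. A nontrivial finitely generated subgroup of infinite index corresponds to a noncompact irreducible cover of $Y$. A compact core of this cover~\cite{scott} has a boundary component of positive genus, so the subgroup surjects onto $\Z$; compare~\cite{howieli}. Hence $N(\pi)=1$.

If $Y$ is not $p$-rich, then $\pi$ has a $p$-perfect subgroup of finite index, so $\ol\pi$ is finite. Being locally $p$-indicable, it is a $p$-group. By \eqref{eq:perfect}, the cover of $Y$ corresponding to $N(\pi)$ is an $\F_p$-homology sphere, and $\ol\pi$ acts freely on it. Thus $\ol\pi$ has periodic cohomology, and is cyclic or generalized quaternion~\cite[Chapter VI]{brown}. Finally, \eqref{eq:perfect} gives $H_1(Y;\Z_{(p)})\cong H_1(\ol\pi;\Z_{(p)})$.
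\end{proof}

\begin{lemma}\label{lem:fibered}
Let $K$ be a fibered 2-knot with closed fiber $Y$, and let $Z_1,\dots,Z_r$ be the $p$-rich summands of $Y$. Then $\ol{\pi K}=\ol{\pi_1(Y)}\rtimes\Z$, and
\[
\ol{\pi_1(Y)}=\pi_1(Z_1)*\cdots*\pi_1(Z_r)*E,
\]
where $E$ is a free product of finite groups and copies of $\Z$.
\end{lemma}

\begin{proof}
Every $p$-perfect subgroup of $\pi K$ lies in $\ker\phi$, so $N(\pi K)=N(\pi_1(Y))$. By the Kurosh subgroup theorem, a free product of locally $p$-indicable groups is locally $p$-indicable. Lemma~\ref{lem:quotient} then shows that $\ol{G*H}=\ol G*\ol H$. Apply this to the prime decomposition of $Y$ and use Lemma~\ref{lem:rich}. Each summand $S^1\times S^2$ contributes a copy of $\Z$.
\end{proof}

\section{Proof of Theorem~\ref{mainthm}}\label{sec:proof}

We first study a single ribbon concordance, using only its homotopy type. Let $(V,X)$ be a pair of finite connected simplicial complexes such that
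\begin{equation}\label{eq:hyp}
\text{every simplex of $V$ not in $X$ has dimension at most $2$, and } H_2(V,X;\F_p)=0.
\end{equation}
Write $G=\pi_1(X)$ and $\Gamma=\pi_1(V)$. Let $q\colon\ol V\to V$ be the regular cover with fundamental group $N(\Gamma)$ and deck group $\ol\Gamma$, and put $\ol X=q^{-1}(X)$.

\begin{lemma}\label{lem:tower}
Let $B\subset\ol V$ be a finite connected subcomplex. Then the inclusion of $B$ factors through a simplicial map $g\colon T\to\ol V$, where $T$ is a finite connected complex with
\[
H_1(T;\F_p)=0\quad\text{and}\quad H_2(T,g^{-1}(\ol X);\F_p)=0.
\]
\end{lemma}

\begin{proof}
We begin by enlarging $B$ to a complex with no first homology mod $p$. The image of $\pi_1(B)$ in $\pi_1(\ol V)=N(\Gamma)$ is finitely generated, so it lies in a $p$-perfect subgroup $\langle h_1,\dots,h_r\rangle$. Each $h_i$ is equal to a product $w_i$ of commutators and $p$th powers of words in $h_1,\dots,h_r$. Attach to $B$ a loop for each $h_i$ and a 2-cell for each relation $h_i=w_i$. For each element of a finite generating set of $\pi_1(B)$, attach a further 2-cell expressing its image as a word in the $h_i$. The result is a finite connected complex $A\supset B$ with $H_1(A;\F_p)=0$, and the inclusion of $B$ extends to a map $\ol f\colon A\to\ol V$. By relative simplicial approximation, we may take $A$ and $\ol f$ to be simplicial. Let $f=q\ol f$.

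We now build a tower. Let $T_0=f(A)\subset V$. Suppose that $f$ has been factored into simplicial maps
\[
A\xrightarrow{\ f_j\ }T_j\xrightarrow{\ g_j\ }V
\]
with $f_j$ surjective. If $H_1(T_j;\F_p)\neq0$, choose a connected regular $p$-fold cover $\widetilde T_j\to T_j$. Since $H_1(A;\F_p)=0$, the map $f_j$ lifts to $\widetilde T_j$. Let $T_{j+1}$ be the image of a lift, and define $f_{j+1}$ and $g_{j+1}$ accordingly.

The projection $T_{j+1}\to T_j$ is surjective. If it were injective on vertices, it would be an isomorphism, and the connected cover $\widetilde T_j\to T_j$ would have a section. So $T_{j+1}$ has more vertices than $T_j$. No $T_j$ has more vertices than $A$, so the process stops at a complex $T=T_m$ with $H_1(T;\F_p)=0$.

We claim that every pair $(T_j,g_j^{-1}(X))$ satisfies \eqref{eq:hyp}. Each $g_j$ is a composition of inclusions and covering maps, so the condition on dimensions holds. Given that condition, the vanishing of $H_2$ says exactly that there is no nonzero relative 2-cycle mod $p$. This property passes to subcomplexes. It also passes to regular $p$-fold covers. Indeed, if the space of relative 2-cycles in such a cover is nonzero, then it contains a nonzero vector fixed by the deck group $\Z/p$, since we are in characteristic $p$. An invariant chain is the transfer of a chain in the base, and the transfer is an injective chain map. So the base would have a nonzero relative 2-cycle. This proves the claim.

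Finally, the image of $\pi_1(T)$ in $\Gamma$ is finitely generated and $p$-perfect, so it lies in $N(\Gamma)$. Hence $g_m$ lifts to a map $g\colon T\to\ol V$. Choose the lift for which $gf_m$ agrees with $\ol f$ at one point. Then $gf_m=\ol f$, and restricting to $B$ gives the desired factorization.
\end{proof}

The second part of the next proposition is an instance of the fact that locally $p$-indicable groups are conservative over $\F_p$~\cite{howieschneebeli}. We include the proof, since both parts come from the same tower.

\begin{proposition}\label{prop:inject}
Under the hypothesis \eqref{eq:hyp}:
\begin{enumerate}
\item the induced map $\ol G\to\ol\Gamma$ is injective;
\item $H_2(\ol V,\ol X;\F_p)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $x\in G$ maps into $N(\Gamma)$. An edge loop in $X$ representing $x$ lifts to a loop in $\ol X$. Apply Lemma~\ref{lem:tower} to the image $B$ of this loop, and write $T_X=g^{-1}(\ol X)$. The exact sequence
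\[
H_2(T,T_X;\F_p)\to H_1(T_X;\F_p)\to H_1(T;\F_p)
\]
shows that $H_1(T_X;\F_p)=0$. The loop factors through a component $C$ of $T_X$. The image of $\pi_1(C)$ in $G$ is then a finitely generated $p$-perfect subgroup containing $x$. So $x\in N(G)$, which proves (1).

Any class in $H_2(\ol V,\ol X;\F_p)$ comes from $H_2(B,B\cap\ol X;\F_p)$ for some finite connected $B$. By Lemma~\ref{lem:tower}, the inclusion $(B,B\cap\ol X)\to(\ol V,\ol X)$ factors through a pair with vanishing $H_2$. This proves (2).
\end{proof}

Now let $K_0$ and $K_1$ be $0$-concordant 2-knots with groups $G_0$ and $G_1$. Choose $R$ as in Lemma~\ref{lem:factor}, and let $V_i$ be the exterior of the ribbon concordance from $K_i$ to $R$. By Lemma~\ref{lem:handles}, we may identify both $\pi_1(V_0)$ and $\pi_1(V_1)$ with $\pi R$. Set
\[
\Lambda=\ol{\pi R}.
\]
Lemma~\ref{lem:handles} also shows that $(V_i,X_{K_i})$ is homotopy equivalent to a simplicial pair satisfying \eqref{eq:hyp}. By Proposition~\ref{prop:inject}, we may therefore regard $\ol G_0$ and $\ol G_1$ as subgroups of $\Lambda$. The linking number $\phi\colon\Lambda\to\Z$ restricts to the linking number on each of them. Write $\Omega_i=\Lambda/\ol G_i$.

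\begin{lemma}\label{lem:resolution}
Let $\Bbbk$ be $\F_p$ or $\Q$. For $i=0,1$, there is an exact sequence of $\Bbbk\Lambda$-modules
\[
0\to C_2\to C_1\to\Bbbk[\Omega_i]\xrightarrow{\ \epsilon\ }\Bbbk\to0,
\]
where $C_1$ and $C_2$ are free and $\epsilon$ is the augmentation. Consequently, for every subgroup $H\leq\Lambda$ and every $d\geq3$, the augmentation induces an isomorphism
\begin{equation}\label{eq:iso}
H_d(H;\Bbbk[\Omega_i])\cong H_d(H;\Bbbk).
\end{equation}
\end{lemma}

\begin{proof}
Let $\ol V$ be the $\Lambda$-cover of $V_i$, and let $\ol X$ be the preimage of $X_{K_i}$. The 1- and 2-handles give a chain complex $C_2\to C_1$ of free $\Bbbk\Lambda$-modules which computes $H_*(\ol V,\ol X;\Bbbk)$. The differential is injective for $\Bbbk=\F_p$ by Proposition~\ref{prop:inject}. It is then injective for $\Bbbk=\Q$, because a nonzero rational cycle can be rescaled to an integral cycle which is nonzero mod $p$.

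By \eqref{eq:perfect}, we have $H_1(\ol V;\Bbbk)=0$. So the cokernel $H_1(\ol V,\ol X;\Bbbk)$ of the differential is the kernel of $H_0(\ol X;\Bbbk)\to H_0(\ol V;\Bbbk)$. The components of $\ol X$ are indexed by $\Omega_i$, and this gives the exact sequence.

Free $\Bbbk\Lambda$-modules are free over $\Bbbk H$. Hence $H_d(H;\ker\epsilon)=0$ for $d\geq2$, and \eqref{eq:iso} follows from the long exact sequence in homology.
\end{proof}

The next step is modeled on Serre's argument for locating finite subgroups from a resolution by permutation modules; see~\cite{huebschmann}. We use Poincar\'e duality where that argument uses the cohomology of finite groups.

\begin{proof}[Proof of Theorem~\ref{generalthm}]
Let $A\leq\Lambda$ be a manifold subgroup of dimension $d\geq3$. By Poincar\'e duality and \eqref{eq:iso},
\[
\Q[\Omega_i]^A=H^0(A;\Q[\Omega_i])\cong H_d(A;\Q[\Omega_i])\cong H_d(A;\Q)\cong\Q.
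\]
The left side has a basis indexed by the finite $A$-orbits in $\Omega_i$. So there is exactly one finite orbit $O$. The subgroup $A'\leq A$ acting trivially on $O$ has finite index, so it is again a manifold subgroup. Each point of $O$ is a finite $A'$-orbit, and the same computation for $A'$ gives $|O|=1$. Thus $A$ fixes exactly one point of $\Omega_i$.

The existence of the fixed point says that $A$ is conjugate into $\ol G_i$. Its uniqueness has the following consequence:
\begin{equation}\label{eq:malnormal}
\text{if $\gamma\in\Lambda$ and $\ol G_i\cap\gamma\ol G_i\gamma^{-1}$ contains a manifold subgroup, then $\gamma\in\ol G_i$.}
\end{equation}
Hence two manifold subgroups of $\ol G_i$ are conjugate in $\Lambda$ only if they are conjugate in $\ol G_i$. Likewise, the normalizer in $\Lambda$ of a manifold subgroup of $\ol G_i$ lies in $\ol G_i$. Applying these facts for both $i=0$ and $i=1$ proves the last assertion.
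\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:torsion}]
Suppose that $K_0=K\#J$ is $0$-concordant to the unknot $K_1$. Then $\ol G_1=\Z$, so $\F_p[\Omega_1]$ has projective dimension at most one over $\F_p\Lambda$. By Lemma~\ref{lem:resolution}, the same is true of $\ker\epsilon$. Hence $\Lambda$ has cohomological dimension at most two over $\F_p$. The group $G=\pi K$ is a retract of $G_0=\pi K*_\Z\pi J$. So $\ol G$ is a retract of $\ol G_0$, and therefore embeds in $\Lambda$.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Let $\Lambda'$ be the kernel of $\phi\colon\Lambda\to\Z$, and let $F_i=\ol G_i\cap\Lambda'$. Since $\phi(\ol G_i)=\Z$, we have $\Omega_i=\Lambda'/F_i$. By Lemma~\ref{lem:fibered},
\[
F_i=\ol{\pi_1(Y_i)}=A_{i,1}*\cdots*A_{i,r_i}*E_i.
\]
Here $A_{i,j}=\pi_1(Z_{i,j})$, where the $Z_{i,j}$ are the $p$-rich summands of $Y_i$, and $E_i$ is a free product of finite groups and copies of $\Z$. Each $A_{i,j}$ is a manifold subgroup, by Lemma~\ref{lem:rich}.

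We first construct the bijection. Fix $i$. By Theorem~\ref{generalthm}, any manifold subgroup $A\leq\Lambda'$ is conjugate into $F_i$ by an element of $\Lambda'$. The group $A$ is one-ended, so by the Kurosh subgroup theorem it is conjugate into some $A_{i,j}$. Suppose next that $A_{i,j}\leq\gamma A_{i,l}\gamma^{-1}$ with $\gamma\in\Lambda'$. Then $\gamma\in F_i$ by \eqref{eq:malnormal}. The normal form for free products now gives $j=l$ and $\gamma\in A_{i,j}$.

It follows that $A_{i,1},\dots,A_{i,r_i}$ represent the $\Lambda'$-conjugacy classes of maximal manifold subgroups of $\Lambda'$, each class exactly once. This description does not depend on $i$. So $r_0=r_1$, and after reindexing there are elements $\gamma_j\in\Lambda'$ with
\[
A_{1,j}=\gamma_jA_{0,j}\gamma_j^{-1}.
\]
Every isomorphism between the fundamental groups of closed orientable aspherical 3-manifolds is induced by a diffeomorphism; see~\cite[Chapter 2]{afw}. Let $f_j\colon Z_{0,j}\to Z_{1,j}$ be a diffeomorphism inducing conjugation by $\gamma_j$.

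We next check that $f_j$ preserves orientation. By \eqref{eq:iso} and Shapiro's lemma, the inclusion $F_i\leq\Lambda'$ induces an isomorphism $H_3(F_i;\Q)\cong H_3(\Lambda';\Q)$. So for each $i$, the fundamental classes $[Z_{i,j}]$ form a basis of $H_3(\Lambda';\Q)$. The image of $[Y_i]$ in this group is $\sum_j[Z_{i,j}]$, because the remaining summands contribute nothing to $H_3(F_i;\Q)$. Conjugation by $\gamma_j$ acts trivially on the homology of $\Lambda'$, so
\[
[Z_{0,j}]=\deg(f_j)\,[Z_{1,j}].
\]
It therefore suffices to show that $[Y_0]=[Y_1]$ in $H_3(\Lambda';\Q)$.

The union $V_0\cup_{X_R}V_1$ is the exterior of a concordance from $K_0$ to $K_1$. Gluing in $D^3\times I\times S^1$ produces an oriented cobordism $W$ from $M_{K_0}$ to $M_{K_1}$ with $\pi_1(W)=\pi R$. The fibrations of the two ends extend to a map $W\to S^1$ representing $\phi$. The preimage of a regular value is an oriented cobordism from $Y_0$ to $Y_1$, and it lifts to the infinite cyclic cover $\widetilde W$ of $W$. The ends of $\widetilde W$ are $Y_0\times\mathbb{R}$ and $Y_1\times\mathbb{R}$, so the class of a lift of $Y_i$ does not depend on the lift. Thus $[Y_0]=[Y_1]$ in $H_3(\widetilde W;\Q)$, and hence in $H_3(\Lambda';\Q)$. This proves (1).

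For (2), suppose that $\nu\in G_0$ normalizes $A_{0,j}$ and has $\phi(\nu)=1$. Regard $\nu$ as an element of $\Lambda$, and put $\nu'=\gamma_j\nu\gamma_j^{-1}$. Then $\nu'$ normalizes $A_{1,j}$, so $\nu'\in\ol G_1$ by \eqref{eq:malnormal}. Since $\phi(\nu')=1$, conjugation by a meridian of $K_1$ preserves the conjugacy class of $A_{1,j}$ in $F_1$. The monodromy of $K_1$ permutes the $p$-rich summands, and distinct $p$-rich summands give nonconjugate subgroups of $F_1$. So the monodromy preserves $Z_{1,j}$.

Choose $\nu_1\in G_1$ which normalizes $A_{1,j}$ and has $\phi(\nu_1)=1$. The image of $\nu_1$ in $\ol G_1$ differs from $\nu'$ by an element of the normalizer of $A_{1,j}$ in $F_1$, which is $A_{1,j}$ itself. So $\nu_1$ and $\nu'$ induce the same outer automorphism of $A_{1,j}$. By the definition of $\nu'$, the diffeomorphism $f_j$ intertwines this with the outer automorphism of $A_{0,j}$ induced by $\nu$.
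\end{proof}

\begin{remark}
Theorem~\ref{generalthm} is false with $G_i$ in place of $\ol G_i$. The 2-twist spun trefoil $K$ has group $\Z/3\rtimes\Z$, which has no manifold subgroups. Let $k\neq4_1$ be a hyperbolic knot with meridian $\mu$. Replace a neighborhood of a loop of order three in $X_K$ by the exterior of the spin of $k$, and call the resulting satellite $K'$. Spun knots are ribbon, so there is a ribbon concordance from $K$ to $K'$. However, $\pi K'$ is an amalgam over $\Z/3$ of $\pi K$ with $\pi_1(S^3\setminus k)/\langle\!\langle\mu^3\rangle\!\rangle$, and so it contains the manifold subgroup $\pi_1(\Sigma_3(k))$. A positive answer to Question~\ref{q:all} will therefore have to use more about the fiber than the fact that its group is a subgroup of the knot group.
\end{remark}

\begin{remark}
We used the ambient manifold only through Lemmas~\ref{lem:factor} and~\ref{lem:handles}. Their proofs apply in any integer homology 4-sphere. So Theorems~\ref{mainthm} and~\ref{generalthm} hold for $0$-concordance of 2-knots in any such manifold.
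\end{remark}

\end{document}
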